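\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lmm}{\overline{\lambda}\mu\tilde{\mu}}
\newcommand{\tr}{\triangleright}
\newcommand{\fl}{\rightsquigarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cut}[2]{\langle #1,#2\rangle}
\newcommand{\bx}[2]{[\,#1\mid #2\,]}
\newcommand{\case}{\mathsf{case}}
\newcommand{\Let}[2]{\mathsf{let}\ #1\ \mathsf{in}\ #2}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\unf}{\mathsf{unfold}}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Get}{\mathsf{get}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\Tow}{\mathsf{Tow}}
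\newcommand{\It}{\mathrm{It}}
\newcommand{\gr}{\mathrm{gr}}

\title{Arithmetical proofs and optimal bounds for the strong normalization
of symmetric $\lambda$-calculi with recursive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David and Nour proved arithmetically that the simply typed $\lmm$-calculus and
the simply typed symmetric $\lambda\mu$-calculus are strongly normalizing. We
extend both theorems, again arithmetically, to all the systems of recursive
equations on types for which they are true, namely the positive ones. In the
second calculus we also allow conjunction, disjunction and symmetric permutative
conversions.

We then determine, for every positive system, how long the reductions of the
symmetric $\lambda\mu$-calculus can be. Let $T$ be the tower function and $W$ its
iterate. With finitely many types, the lengths are bounded by $W^r(T^c(n))$ for
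some $c$, where $r$ is an integer read off the equations, and each of these
growth rates is attained. In the $\lmm$-calculus the function $W$ never occurs.
\end{abstract}

\noindent\textbf{Keywords:} symmetric calculi, classical logic, recursive types,
strong normalization, length of reductions.

\section{Introduction}

In a symmetric calculus for classical logic, either side of a cut may take
control of the other. Two standard examples are the $\lmm$-calculus of Curien \&
Herbelin \cite{CH} and Parigot's $\lambda\mu$-calculus \cite{Par} with the rule
$\mu'$. Their strong normalization was first obtained by Polonovski \cite{Pol}
and Yamagata \cite{Yam}, with the fixed-point candidates of Barbanera \& Berardi
\cite{BB}. Kimura \& Tatsuta \cite{KT} treat a dual calculus with inductive and
coinductive types by translation into a second order calculus. For simple types,
David \& Nour \cite{DN} gave arithmetical proofs and asked for explicit bounds.
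Batty\'anyi \& Nour extended their results to related calculi and to further
rules \cite{BN17,BN22}, and found bounds in the absence of $\mu'$ \cite{BN18}.

When equations between types are allowed, Mendler \cite{Men} showed that the
$\lambda$-calculus is strongly normalizing exactly when the equations are
positive. David \& Nour proved this arithmetically and extended it to the
$\lambda\mu$-calculus \cite{DNrec}, then to conjunction and disjunction
\cite{DNtr}, in both cases without the symmetric rules. With disjunction and
symmetric rules, Nour \& Saber \cite{NS} left strong normalization open even for
simple types and call-by-value reduction.

We treat the symmetric calculi with arbitrary equations. Put
\[ T(0)=W(0)=1,\qquad T(n+1)=2^{T(n)},\qquad W(n+1)=T(W(n)). \]
An exponent on a function denotes iteration. To each positive system of
equations we attach an integer $r$, its \emph{rank} (definition \ref{rank}).
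Simple types and strictly positive data types have rank $0$, and
$X\approx\neg\neg X$ has rank $1$. Below, $n$ is the size of a typed term, $u$
is the number of types it uses, and $C$ is an absolute constant.
\begin{itemize}
\item Each of the two calculi is strongly normalizing if and only if the
equations are positive (theorems \ref{mainlm}, \ref{mainlmm} and \ref{nec}). The
proof is arithmetical, and it covers the calculus of \cite{NS}.
\item In the symmetric $\lambda\mu$-calculus, every reduction has length at most
$W^r(T^{Cu}(n))$ (theorem \ref{mainlm}).
\item The number of $W$'s is exact for \emph{every} positive system. For each
$c$, finitely many types suffice to type terms of size $O(n)$ that have a
reduction of length $W^r(T^c(n))$ (theorem \ref{lower}).
\item In the $\lmm$-calculus, every reduction has length at most $T^{Cu}(n)$,
whatever the rank (theorem \ref{mainlmm}).
\end{itemize}
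Thus the two calculi, which are handled by the same argument in \cite{DN}, have
different complexities as soon as $r\geq1$.

The proof does not follow the substitution lemmas of \cite{DN}. We first bound
all reductions by the size of a tree of moves, as Schwichtenberg \cite{Sch} and
Beckmann \cite{Bec} do with head reduction. We then translate terms into an
auxiliary calculus in which a type can be eliminated without losing any
execution. Cycles of types are broken by finite unfoldings. Here we use the
splitting of a cycle into two polarities, as in \cite{Men,DNrec}, and indices in
the spirit of sized types \cite{HPS}. The lower bound starts from a form of
Coquand's debates \cite{Coq}, whose lengths are known to be towers of
exponentials (Clairambault \cite{Cla}, Aschieri \cite{Asc}). The step from $T$ to
$W$ rests on the fact that $\mu'$ lets a $\mu$ cross any coercion.

Section 2 presents the calculi and section 3 the moves. The auxiliary calculus is
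studied in section 4, and the normalization theorems are derived in section 5.
Section 6 shows that they are optimal. Section 7 contains some remarks.

\section{The calculi}

\subsection{The types}

Formulas are built from atoms, among which $\bot$, and from variables
$X_1,\dots,X_p$. The connectives are $\to$ and $-$ for the $\lmm$-calculus. For
the $\lambda\mu$-calculus they are $\to$ and, optionally, $\wedge$ and $\vee$.
We write $\neg A$ for $A\to\bot$. A \emph{system} consists of one equation
$X_i\approx F_i$ for each variable, and a \emph{type} is a class of formulas for
the congruence they generate. The rewriting of $X_i$ into $F_i$ is confluent.
Hence congruent compound formulas have the same main connective and congruent
immediate sub-formulas, and the following graph is well defined.

\begin{definition}\label{rank}
\begin{enumerate}
\item Each compound type has an edge to each of its two immediate sub-types. The
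edges from $A\to B$ to $A$ and from $A-B$ to $B$ are \emph{negative}. A path is
\emph{even} or \emph{odd} according to its number of negative edges.
\item The system is \emph{positive} if every closed path is even. This is
Mendler's condition.
\item A \emph{component} is a strongly connected component. It is \emph{wild} if
it contains a negative edge.
\item For components of a positive system, $Z\succ Z'$ means that some type
$A\in Z$ has both an even and an odd path to some type $B\in Z'$. This then holds
for all $A\in Z$ and $B\in Z'$, and $\succ$ is a strict order. The \emph{rank} is
the largest $r\geq0$ such that there is a chain $Z_1\succ\dots\succ Z_r$ of wild
components.
\end{enumerate}
\end{definition}

\begin{remark}
Every cycle goes through some $X_i$, so the rank is finite. Together with
$Y\approx\neg\neg Y$, the equation $X\approx\neg\neg X\wedge Y$ gives rank $1$,
whereas $X\approx\neg\neg X\wedge(Y\to Y)$ gives rank $2$.
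\end{remark}

\subsection{The $\lmm$-calculus}

The commands $c$, the $l$-terms $t$ and the $r$-terms $e$, all called terms, are
\[ c::=\cut te\qquad t::=x\mid\lambda x\,t\mid\mu\alpha\,c\mid e.t\qquad
e::=\alpha\mid\lambda\alpha\,e\mid\mu x\,c\mid t.e \]
The two sides of a command have the same type, and $\mu\xi\,c$ has the type of
$\xi$. The term $\lambda x\,t$ has type $A\to B$ if $x:A$ and $t:B$. The term
$\lambda\alpha\,e$ has type $A-B$ if $e:A$ and $\alpha:B$. If $t:A$ and $e:B$,
then $t.e:A\to B$ and $e.t:A-B$. The \emph{logical} rules are
\[\begin{array}{ll}
\cut{\lambda x\,t}{t'.e}\tr\cut{t'}{\mu x\,\cut te}\qquad&
\cut{\mu\alpha\,c}{e}\tr c[\alpha:=e]\\[2pt]
\cut{e'.t}{\lambda\alpha\,e}\tr\cut{\mu\alpha\,\cut te}{e'}&
\cut{t}{\mu x\,c}\tr c[x:=t].
\end{array}\]
The \emph{simplification} rules are $\mu\alpha\,\cut t\alpha\tr t$ and
$\mu x\,\cut xe\tr e$, where $\alpha$ is not free in $t$ and $x$ is not free
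in $e$.

\subsection{The symmetric $\lambda\mu$-calculus}

The terms are
\[ M::=x\mid\lambda x\,M\mid(M\;M)\mid\mu\alpha\,M\mid(\alpha\;M)\mid
\cut MM\mid\pi_iM\mid\iota_iM\mid\case(M,x.M,x.M) \]
with $i\in\{1,2\}$. The connectives have their usual natural deduction rules. If
$\alpha:\neg A$, then $(\alpha\;M):\bot$ for $M:A$, and $\mu\alpha\,M:A$ for
$M:\bot$. The \emph{frames} are
\[ F::=(\Box\;N)\mid(N\;\Box)\mid\cut\Box N\mid\cut N\Box\mid\pi_i\Box\mid
\iota_i\Box\mid\case(\Box,x.N_1,x.N_2). \]
A \emph{context} $E$ is a composition of zero or more frames. The term
$M[\alpha:=E]$ is obtained by replacing, recursively, each $(\alpha\;U)$ by
$(\alpha\;E[U])$. The \emph{logical} rules are
\[ ((\lambda x\,M)\;N)\tr M[x:=N],\qquad \pi_i\cut{M_1}{M_2}\tr M_i,\qquad
\case(\iota_iM,x.N_1,x.N_2)\tr N_i[x:=M]. \]
The \emph{structural} rules are, for every frame $F$,
\[ F[\mu\alpha\,M]\tr\mu\alpha\,M[\alpha:=F],\qquad
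F[\case(M,x.N_1,x.N_2)]\tr\case(M,x.F[N_1],x.F[N_2]). \]
Finally we have $\mu\alpha\,(\alpha\;M)\tr_\theta M$ if $\alpha$ is not free in
$M$, and $\mu\gamma\,(\alpha\;\mu\beta\,M)\tr_\rho\mu\gamma\,M[\alpha/\beta]$.

\begin{remark}
The first two frames give the rules $\mu$ and $\mu'$ of \cite{DN}. The rule
$\rho$ is applied only directly under a $\mu$, as in Parigot's original syntax
(see \cite{BN22}). The unrestricted rule destroys strong normalization even for
simple types \cite{Bat,BN22}.
\end{remark}

\subsection{Some notations}

In both calculi $\tr$ is the compatible closure of all the rules. We denote by
$|M|$ the number of nodes of $M$, and by $\eta(M)\leq\infty$ the supremum of the
lengths of its reductions. Typed terms may have free variables. The types
\emph{used} by a typed term are those of its sub-terms and of its variables, a
$\mu$-variable $\alpha:\neg A$ counting for $A$. There are at most $3|M|$ of
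them. Bound variables are always chosen fresh.

\section{From reductions to moves}

This section does not use types. The main point is that a $\mu$ may be assumed to
capture its whole context at once.

\begin{definition}
\begin{enumerate}
\item The \emph{surface} of a $\lambda\mu$-term $M$ is the set of positions of
$R$ in the decompositions $M=E[R]$. The \emph{moves} at such a position are
\[\begin{array}{ll}
\text{(m1)}&E[R]\mapsto E[R']\quad\text{if $R\tr R'$ is an instance of a logical rule},\\
\text{(m2)}&E[\mu\alpha\,P]\mapsto P[\alpha:=E],\\
\text{(m3)}&E[\lambda x\,P]\mapsto P\quad\text{and}\quad E[(\alpha\;P)]\mapsto P,\\
\text{(m4)}&E[\case(P,x.N_1,x.N_2)]\mapsto E[N_i].
\end{array}\]
\item The surface of a $\lmm$-term is its root. A move goes to an immediate
sub-term, or applies a logical rule at the root.
\item $h(M)$ is the supremum of the lengths of the sequences of moves from $M$.
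When it is finite, $s(M)$ is the cardinality of the surface of $M$ plus the sum
of $s(M')$ over all the moves $M\mapsto M'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{decr}
If $h(M)$ is finite and $M\tr N$, then $h(N)\leq h(M)$ and $s(N)<s(M)$.
\end{lemma}

\begin{proof}
We start with the $\lambda\mu$-calculus. If $P\tr P'$, then
$P[x:=Q]\tr^+P'[x:=Q]$ and $P[\alpha:=E]\tr^+P'[\alpha:=E]$. (For $\rho$, one may
first have to move $\mu\beta$ out of $E$.) Moreover $Q[x:=P]\tr^*Q[x:=P']$, and
$Q[\alpha:=E]\tr^*Q[\alpha:=E']$ whenever $E[z]\tr E'[z]$ with $z$ fresh.

We argue by induction on $h(M)$. Say that a move $M\mapsto M'$ \emph{covers} a
move $N\mapsto N'$ if $M'\tr^*N'$. By the induction hypothesis, we then have
$h(N')\leq h(M')$ and $s(N')\leq s(M')$, the latter strictly if $M'\tr^+N'$.
\begin{itemize}
\item The redex is on the surface, and is logical or a $\theta$-redex. Then $N$
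is reached from $M$ by one or two moves.
\item The redex is on the surface and is structural: $M=E[F[R]]$ and $N=E[R']$.
Sending the position of $R'$ to that of $R$, we embed the surface of $N$ in that
of $M$, and the position of $F[R]$ is missed. Since $R'$ begins with $\mu$ or
$\case$, it creates no logical redex with its parent. So each move of $N$
corresponds to a distinct move of $M$. For a move at $R'$ the two results are
equal. For the others, the move of $M$ covers that of $N$ by the facts above.
\item The redex is not on the surface. It lies in the body of a $\lambda$, a
$\mu$ or an $(\alpha\;\cdot)$ of the surface, or in a branch of a $\case$ of the
surface. Then $M$ and $N$ have the same surface, and each move of $M$ covers the
corresponding move of $N$. The move that enters this body or branch does so with
at least one step.
\item $M=E[\mu\gamma\,(\alpha\;\mu\beta\,P)]$ and
$N=E[\mu\gamma\,P[\alpha/\beta]]$. This is like the previous case, except for
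the move (m2) at $\mu\gamma$. From its result in $M$, the moves (m3) at the root
and (m2) at $\mu\beta$ lead to its result in $N$, up to the replacement of
$\beta$ by $\alpha$. This holds whether or not $\alpha=\gamma$. It is enough,
since moves ignore the names of free $\mu$-variables.
\end{itemize}
In the $\lmm$-calculus, a step at the root is obtained by one or two moves. A
simplification of one side of a root command is also a logical step at the root.
In all other cases the moves of $M$ and $N$ correspond. Each move of $M$ covers
that of $N$, and the move to the sub-term containing the redex does so with one
step.
\end{proof}

\begin{theorem}\label{moves}
If $n\geq\max(2,|M|)$ and $h(M)$ is finite, then
$\eta(M)\leq n^{6\cdot2^{h(M)}}$.
\end{theorem}

\begin{proof}
There are at most $3n$ moves from $M$, and their results have size at most $n^2$.
By induction, $s(M)\leq n^{6\cdot2^{h(M)}-3}$. By lemma \ref{decr},
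$\eta(M)\leq s(M)$.
\end{proof}

\section{Normalization for an auxiliary calculus}

The auxiliary calculus has a single control construct, the \emph{box}. A box has
children, which may take control, and it may also take control itself. We shall
eliminate the types one after the other by merging boxes with their parents. When
no type is left, an execution is no longer than the size of the program.

\subsection{The un-typed calculus}

There are \emph{variables} $x,y,\dots$ and \emph{continuations} $k,\dots$. One
continuation $\star$ is never bound and never substituted. Terms, actions and
commands are
\[ t::=x\mid\lambda\vec x.c\mid\bx{\vec t}{\vec x,k.c}\qquad
a::=x(\vec t\,)\mid k\,t\qquad c::=a_1+\dots+a_p. \]
The empty sum is $0$. In a box $\bx{\vec t}{\vec x,k.c}$ the lists $\vec t$ and
$\vec x$ have the same length, possibly zero. The $t_i$ are its \emph{children},
and $\vec x,k$ are bound in its \emph{body} $c$. The size $|M|$ of an expression
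is its number of symbols. We write $\Let{\vec x=\vec t}{c}$ for
$\star\,\bx{\vec t}{\vec x,k.c}$ with $k$ fresh. Contexts are
\[ G::=\Box\mid\bx{\vec t,G,\vec u}{\vec x,k.c}\qquad\qquad K::=k\,G. \]
Define the command $t\cdot\vec u$ to be $x(\vec u)$ if $t=x$, to be
$\Let{\vec y=\vec u}{c}$ if $t=\lambda\vec y.c$ and the lengths agree, and to be
$0$ otherwise. A substitution $\sigma$ sends variables to terms and continuations
to contexts $K$. It acts on actions by
$(x(\vec u))\sigma=\sigma(x)\cdot\vec u\sigma$ and
$(k\,t)\sigma=\sigma(k)[t\sigma]$. Since
$(t\cdot\vec u)\sigma=t\sigma\cdot\vec u\sigma$, substitutions compose as usual.

\begin{definition}
\begin{enumerate}
\item \emph{Executing} a box is the step $K[\,\bx{\vec t}{\vec x,k.c}\,]\to a$,
where $a$ is any action of $c[\vec x:=\vec t,k:=K]$. We denote by $\ell(c)$ the
supremum of the lengths of the executions that start from an action of $c$.
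\item Let $B=\bx{\vec t}{\vec x,k.c}$, and let $I$ be a set of indices of
children that are not variables. Define $g_i$ as follows.
\begin{itemize}
\item If $i\notin I$, $g_i$ is a fresh variable, which stands for $t_i$.
\item If $i\in I$ and $t_i$ is an abstraction, $g_i=t_i$.
\item If $i\in I$ and $t_i=\bx{\vec s_i}{\vec y_i,k_i.c_i}$, then
$g_i=\bx{\vec y_i}{\vec y_i,k_i.c_i}$, where the new free variables $\vec y_i$
stand for $\vec s_i$. Let $I'$ be the set of these $i$.
\end{itemize}
Let $\vec y$ list all the new variables and $\vec s$ the terms they stand for, so
that $\vec t=\vec g\,[\vec y:=\vec s\,]$. Let $G_i$ be $\bx{\vec g}{\vec x,k.c}$
with its $i$-th child replaced by $\Box$. \emph{Flattening} $B$ along $I$ is the
step
\[ B\ \fl\ \Big[\,\vec s\ \Big|\ \vec y,k.\ c[\vec x:=\vec g\,]+
\sum_{i\in I'}c_i[k_i:=k\,G_i]\,\Big]. \]
It may be applied anywhere in an expression.
\end{enumerate}
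\end{definition}

\begin{lemma}\label{sound}
\begin{enumerate}
\item If $z$ is fresh and $G[z]\fl t$, then $t=G'[z]$ for a context $G'$ in which
$z$ does not occur.
\item If $c\fl^*c'$, then $\ell(c)\leq\ell(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the flattened box contains $z$, then $z$ lies in one of the terms
$\vec s$. These occur exactly once in the result, as children.

(2) By composition of substitutions, $M\fl M'$ implies $M\sigma\fl^*M'\sigma$.
Flattening preserves the nature of a term (box, or abstraction of a given arity).
Hence $t\fl t'$ implies $M[x:=t]\fl^*M[x:=t']$. Likewise $K[z]\fl K'[z]$ implies
$M[k:=K]\fl^*M[k:=K']$.

We claim that, if $a\fl a'$ and $a\to b$, then $a'\to b'$ for some $b'$ with
$b\fl^*b'$. The claim extends to $a\fl^*a'$ by induction, which gives (2). Let
$a=K[B_0]$, where $B_0$ is the executed box, and let $B$ be the flattened box.
\begin{itemize}
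\item If $B$ is strictly inside $B_0$, execute the box that replaces $B_0$ and
use the facts above.
\item If $B=B_0$, execute the new box. The first part of its body becomes
$c[\vec x:=\vec t,k:=K]$, so we can take $b'=b$.
\item If $B_0$ is the child $t_i$ of $B$ with $i\in I'$, write $a=K_0[B]$. Then
$K=K_0[G_i[\vec y:=\vec s\,]]$. Execute the new box. The summand of index $i$
becomes $c_i[\vec y_i:=\vec s_i,k_i:=K]$, so we can take $b'=b$.
\item Otherwise $a'=K'[B_0]$ with $K[z]\fl K'[z]$. Execute $B_0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The typed calculus}

The types of this calculus are called sorts. A grade on a sort limits how deeply
the boxes of this sort can be nested or can succeed one another.

\begin{definition}
A \emph{sorting} is a finite partially ordered set $\cS$ of \emph{sorts}. Each
sort is either \emph{opaque} or has a list of \emph{parameters} in $\cS$. Some
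sorts $A$ are \emph{graded}: they have a grade $\gr(A)\geq0$ and, if $\gr(A)>0$,
a \emph{predecessor} $A^-\leq A$ of grade $\gr(A)-1$. Whenever $A\leq B$ we
require the following.
\begin{enumerate}
\item If $B$ has parameters $B_1,\dots,B_p$, then $A$ has parameters
$A_1,\dots,A_p$ with $B_i\leq A_i$, and $A_i$ is graded iff $B_i$ is.
\item If both are graded, then $\gr(A)\leq\gr(B)$, and $A^-\leq B^-$ when
$\gr(A)>0$.
\end{enumerate}
\end{definition}

The continuation $\star$ has a special sort, also written $\star$. It is outside
$\cS$, opaque, ungraded and comparable only with itself. The judgements are
$\Gamma\vdash c$ and $\Gamma\vdash t:A$, where $A$ is called the \emph{goal}. The
context $\Gamma$ gives sorts to continuations, and sorts of $\cS$ to variables.
The rules are as follows, with $\Gamma$ left implicit.
\begin{itemize}
\item $x:A$ if $\Gamma(x)\leq A$.
\item $\lambda\vec x.c:A$ if $A$ has parameters $\vec A$ and
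$\vec x:\vec A\vdash c$. If $A$ is opaque, then $\lambda\vec x.c:A$ holds with no
premise.
\item $\bx{\vec t}{\vec x,k.c}:A$ if $\vec t:\vec B$ and
$\vec x:\vec B,\,k:A'\vdash c$, for some sorts $\vec B$ of $\cS$, the \emph{cuts}
of the box. If $A$ is ungraded, $A'=A$. If $A$ is graded, we require that
$\gr(A)>0$, that $A'=A^-$, and that every graded cut has grade less than
$\gr(A)$.
\item $x(\vec t\,)$ is derivable if $\Gamma(x)$ has parameters $\vec A$ and
$\vec t:\vec A$. The action $k\,t$ is derivable if $t:\Gamma(k)$. A sum is
derivable if its actions are.
\end{itemize}
A \emph{program} over $\cS$ is a command derivable in the context $\star:\star$.
We say that $A$ can be \emph{raised} to $B$ if $A\leq B$ and, in case $B$ is
graded, so is $A$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item A judgement stays derivable, without new cuts, if we replace the sort of a
variable by a smaller one, or raise the goal or the sort of a continuation.
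\item Let $B$ be graded and $\Gamma\vdash t:B$. A derivation for $M$ in
$\Gamma,x:B$ gives one for $M[x:=t]$ in $\Gamma$, with the same goal. The cuts of
$M$ are not duplicated. The other cuts are cuts of $t$ or parameters of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By simultaneous induction on the expression. Raising the goal of an
abstraction lowers the sorts of its variables, or removes the premise. Raising
the goal of a box raises the sort of its continuation, and preserves the
conditions on grades. Lowering the sort of $x$ in $x(\vec t\,)$ raises the goals
of $\vec t$. Raising the sort of $k$ in $k\,t$ raises the goal of $t$.

(2) By induction on $M$. Where $x$ occurs as a term, raise the goal of $t$. An
action $x(\vec u)$ becomes $0$, or a $\mathsf{let}$ whose cuts are the parameters
of $B$, or an action $y(\vec u)$ with $\Gamma(y)\leq B$, to which (1) applies.
\end{proof}

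\subsection{A graded sort can be eliminated}

\begin{definition}
A set $S\subseteq\cS$ is \emph{eliminated at cost} $\varphi$ if, for all $n\geq2$
and every program $c$ over $\cS$ of size at most $n$, there is a program $c'$
over $\cS\setminus S$ with $c\fl^*c'$ and $|c'|\leq\varphi(n)$.
\end{definition}

\begin{lemma}\label{pass}
Let $A$ be a graded sort that is neither a parameter nor a predecessor. Assume
that its grade is $0$ or is maximal in $\cS$. Then $\{A\}$ is eliminated at cost
$n^{b^{2^n}}$, where $b$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $e_0=1$ and $e_{q+1}=b\,e_q^2$, so that $e_q\leq b^{2^q}$. Consider a
derivation for an expression $M$ with at most $q$ cuts equal to $A$, in a context
where no variable has sort $A$. Let $n\geq\max(2,|M|)$. We show by induction on
$q$ that $M\fl^*M'$, where $|M'|\leq n^{e_q}$ and the same judgement is derivable
for $M'$ with no cut $A$. This is enough, because every sort in the derivation of
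a program is $\star$, a cut, a parameter or a predecessor.

Let $B=\bx{\vec t}{\vec x,k.c}$ be an outermost box with a cut $A$. Since $A$ is
not a parameter, no variable of its context has sort $A$. Suppose that a child of
$B$ contains a cut $A$, or that some cut $A$ lies outside $B$. Apply the
induction hypothesis first to this child, or to $B$, and then to the whole
result. The exponent is $e_{q-1}^2$.

We may thus assume that all the cuts $A$ are cuts of $B$ or lie in $c$. Let $I$
be the set of indices of the former. If $t_i$ is a variable for some $i\in I$,
its sort is strictly below $A$. Take this sort as the $i$-th cut, by lemma
\ref{mono}, and apply the induction hypothesis.

Otherwise, flatten $B$ along $I$. Give each variable of $\vec y$ the cut at which
the term it stands for was typed. None of these sorts is $A$. For $i\in I$ we
have $g_i:A$ with no cut $A$. By lemma \ref{mono}, $c[\vec x:=\vec g\,]$ is
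derivable with fewer than $q$ cuts $A$. The induction hypothesis rewrites it to
some $c'$ with none. If $I'$ is empty, the new box has only some of the cuts of
$B$, so it is derivable.

If $I'$ is not empty, some box has goal $A$, so $\gr(A)$ is positive and hence
maximal. As $B$ has a cut $A$, its goal $D$ is ungraded, and $k:D$. Let $i\in I'$.
We have $k_i:A^-$. Take $z:A^-$ and lower the $i$-th cut of $G_i[z]$ to $A^-$.
Then $G_i[z]:D$ is derivable with fewer than $q$ cuts $A$. By the induction
hypothesis and lemma \ref{sound}(1), it rewrites to some $G'_i[z]$ with none.
Therefore
\[ B\ \fl^*\ \Big[\,\vec s\ \Big|\ \vec y,k.\ c'+
\sum_{i\in I'}c_i[k_i:=k\,G'_i]\,\Big]. \]
By lemma \ref{mono}(2) for $z:A^-$, this box is derivable with goal $D$ and with
no cut $A$.

The expressions given to the induction hypothesis have size $n^{O(1)}$, so $c'$
and the $G'_i$ have size $n^{O(e_{q-1})}$. A context has a single hole, so
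$|c_i[k_i:=k\,G'_i]|\leq|c_i|\cdot|k\,G'_i|$. The result thus has size at most
$n^{b\,e_{q-1}}$ for a suitable $b$.
\end{proof}

\subsection{A layer of sorts can be unfolded}

We now show that, when a set of sorts has a consistent polarity, a program of
size $n$ needs these sorts only up to depth $n$.

\begin{definition}
\begin{enumerate}
\item A sorting is \emph{flat} if all its grades are $0$, and comparable sorts
are both graded or both ungraded.
\item A \emph{layer} of a flat sorting is a disjoint union $S=P\cup O$ with the
following properties.
\begin{itemize}
\item No sort outside $S$ has a parameter in $S$, no sort of $P$ has one in $P$,
and no sort of $O$ has one in $O$.
\item Either $P$ and $O$ are both closed under comparability, or $P$ is a
singleton and $O$ is empty.
\end{itemize}
The layer is \emph{tame} if all the sorts of $O$ are graded.
\item The \emph{$n$-unfolding} replaces each $B\in S$ by copies $B^0,\dots,B^n$,
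which are graded (with grade $0$) iff $B$ is. The copies of an opaque sort are
opaque, and so is $B^0$ for $B\in O$. Otherwise $B^j$ has the parameters of $B$,
where each $D\in S$ is replaced by $D^j$ if $B\in P$, and by $D^{j-1}$ if
$B\in O$. Sorts are compared as their originals are, except that $B^i\leq D^j$
also requires $i\leq j$ in $P$, and $i\geq j$ in $O$.
\item For a tame layer, the \emph{graded $n$-unfolding} differs in one point: if
$B\in P$ is ungraded, then $B^j$ has grade $j$ and, for $j>0$, predecessor
$B^{j-1}$.
\end{enumerate}
\end{definition}

Both unfoldings are sortings, because the indices are ordered in opposite ways in
$P$ and in $O$. The first one is flat.

\begin{lemma}\label{unfold}
A program of size at most $n$ over a flat sorting is a program over the
$n$-unfolding of any layer, and over the graded $n$-unfolding of any tame layer.
\end{lemma}

\begin{proof}
In a judgement $J$, call \emph{inputs} the variables with sort in $P$, and the
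continuations and the goal with sort in $O$. Call \emph{outputs} the variables
with sort in $O$, and the continuations and the goal with sort in $P$. Let
$J(a,b)$ be obtained by giving the index $a$ to the inputs and $b$ to the
outputs. By lemma \ref{mono}, we may always decrease the index of an input and
increase that of an output.

We show by induction on $M$ that, if a judgement $J$ about $M$ is derivable, then
so is $J(a,b)$ whenever $a+|M|\leq b\leq n$. The lemma is the case $(0,n)$. Sums
and actions $k\,t$ are immediate.
\begin{itemize}
\item $M=x$. If $B\leq D$, then $B^a\leq D^b$ in $P$ and $B^b\leq D^a$ in $O$. If
one of the two sorts is outside $S$, the indices do not matter.
\item $M=\lambda\vec x.c$. If the goal is in $P$, the new variables with sort in
$S$ are outputs of index $b$. If it is in $O$, either $a=0$ and there is no
premise, or they are inputs of index $a-1$. If it is outside $S$, there are none.
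\item $M=x(\vec t\,)$. If the sort of $x$ is in $P$, the goals of $\vec t$ that
lie in $S$ are inputs of index $a$. If it is in $O$, they are outputs of index
$b-1\geq a+|t_i|$. If it is outside $S$, there are none.
\item $M=\bx{\vec t}{\vec x,k.c}$. Let $a'$ be $a$ plus the total size of the
children whose cut is in $P$, and let $a''=a'+|c|$. Then $a'\leq a''<b$. Give the
index $a'$ to the cuts in $P$ and $a''$ to the cuts in $O$. Use the induction
hypothesis with $(a,a')$ for the children whose cut is in $P$, with $(a',a'')$
for $c$, with $(a'',b)$ for the children whose cut is in $O$, and with $(a,b)$
for the other children.

It remains to check the grades. The original goal is ungraded, since no box has a
goal of grade $0$. So, if the new goal is graded, it has grade $b$. Then $k$ is
an output of index $b-1\geq a''$, and the graded cuts have grade $0$ or $a'$,
both less than $b$.\qedhere
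\end{itemize}
\end{proof}

\begin{lemma}\label{tame}
A tame layer $S$ is eliminated at cost $T^{C_0|S|}$, where $C_0$ is an absolute
constant.
\end{lemma}

\begin{proof}
Pass to the graded $n$-unfolding. For $j=n,\dots,0$, eliminate the copies of
index $j$ of the sorts of $P$, then those of $O$. Lemma \ref{pass} applies each
time. These $|S|(n+1)$ steps each cost a bounded number of exponentials. The
final size is thus at most $T(n+O(|S|n))\leq T^{C_0|S|}(n)$.
\end{proof}

\subsection{The executions of a program are bounded}

Let $\cS$ be a flat sorting ordered by equality. Draw an edge from each sort to
each of its parameters, and assume that all closed paths have even length. A
component that contains a cycle is then bipartite. Call it \emph{wild} if each of
its two sides contains an ungraded sort. Define $\succ$ and the \emph{rank} as in
definition \ref{rank}, using the parity of the lengths of paths.

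\begin{theorem}\label{core}
If such a sorting has $u$ sorts and rank at most $r$, then every program $c$ of
size at most $n$, with $n\geq2$, satisfies $\ell(c)\leq W^r(T^{C_1u}(n))$, where
$C_1$ is an absolute constant.
\end{theorem}

\begin{proof}
A component that is not wild and receives no edge from outside is a tame layer.
Eliminate such components, by lemma \ref{tame}, as long as there are any. Each
remaining sort is then reachable from a wild component.

Let $Z_1,\dots,Z_p$ be the wild components that are maximal for $\succ$ among the
wild ones. Choose $B_i\in Z_i$, and let $S_i$ be the set of sorts that have a
path to $B_i$. All the paths from a given sort to $B_i$ have the same parity.
Otherwise, a wild component $Z$ from which this sort is reachable would satisfy
$Z\succ Z_i$. This parity makes $S_i$ a layer.

Take the $n$-unfolding of $S_1$, then that of the set of copies of the sorts of
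$S_2$, and so on. (An untouched sort is its own copy.) These sets are layers,
since edges between copies come from edges between the originals, and comparable
sorts have the same original. Let $S=\bigcup S_i$. The sorts of $S$ now have
$N\leq|S|(n+1)^{|S|}$ copies in all. No cycle goes through them. Indeed, a cycle
through a copy of a sort of $S_i$ would stay among such copies and alternate
between the two sides. Along it the $i$-th index would never increase, and would
decrease at every second edge.

We can thus eliminate the copies one at a time, always choosing one that is no
longer a parameter. Such a sort is by itself a tame layer. Since $n\leq W(n)$,
the set $S$ is eliminated at cost
\[ T^{C_0N}(n)\leq W(n+C_0N)\leq W(T^{O(|S|)}(n)). \]
The sorting that remains is ordered by equality. Its rank is smaller, since it
contains none of the $Z_i$.

By repeating this, we eliminate $\cS$ at a cost composed of at most $r$ functions
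$W$ and $O(u)$ functions $T$. As $T(W(x))=W(x+1)\leq W(T(x))$, this cost is at
most $W^r(T^{C_1u}(n))$. In a program over the empty sorting, every action is
$\star\,t$, where $t$ is an abstraction or a box without children. An execution
step gives a smaller program of the same kind. We conclude by lemma \ref{sound}.
\end{proof}

\section{Normalization for the symmetric calculi}

Fix a term, typed in a positive system, that uses $u$ types. We keep only these
types and their immediate sub-types, and we regard as atomic those that are not
used. This leaves at most $3u$ types.

\subsection{The symmetric $\lambda\mu$-calculus is strongly normalizing}

\begin{definition}
Let $\Omega=\bx{}{k.0}$, $R=\star\,\bx{\Box}{x,k.0}$ and
$\hat k=\lambda z.k\,z$. Put $x^*=x$ and
\begin{align*}
(\mu\alpha\,M)^*&=\bx{}{\alpha.\,R[M^*]}\\
(\alpha\;M)^*&=\bx{}{k.\,\alpha\,M^*}\\
(\lambda x\,M)^*&=\bx{\lambda xw.w(M^*)}{v,k.\ k\,v+v(\Omega,\lambda z.R[z])}\\
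(M\;N)^*&=\bx{M^*,N^*}{vy,k.\ v(y,\hat k)}\\
\cut{M_1}{M_2}^*&=\bx{M_1^*,M_2^*}{y_1y_2,k.\ k\,\lambda w_1w_2.(w_1(y_1)+w_2(y_2))}\\
(\pi_1M)^*&=\bx{M^*}{v,k.\ v(\hat k,\lambda z.0)}\qquad\text{and symmetrically for }\pi_2\\
(\iota_iM)^*&=\bx{M^*}{y,k.\ k\,\lambda w_1w_2.w_i(y)}\\
\case(M,x.N_1,x.N_2)^*&=[\,M^*\mid v,k.\ \mathsf{let}\ w_1,w_2=\lambda x.k\,N_1^*,\ \lambda x.k\,N_2^*\\
&\hspace{3cm}\mathsf{in}\ v(w_1,w_2)+w_1(\Omega)+w_2(\Omega)\,].
\end{align*}
Let $\lfloor M\rfloor=R[M^*]\zeta$, where $\zeta$ sends the free
$\lambda$-variables to $\Omega$ and the free $\mu$-variables to $R$.
\end{definition}

\begin{lemma}\label{simlm}
$h(M)\leq\ell(\lfloor M\rfloor)$.
\end{lemma}

\begin{proof}
A context $E$ translates into a context $E^*$. We have $(M[x:=N])^*=M^*[x:=N^*]$
and $(M[\alpha:=E])^*=M^*[\alpha:=\alpha\,E^*]$. We check that $M\mapsto M'$
implies $\lfloor M\rfloor\to^+\lfloor M'\rfloor$. Let $E$ be the context of the
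move and $K=R[E^*]$. We leave $\zeta$ implicit.
\begin{itemize}
\item For $E[\mu\alpha\,P]$ and $E[(\alpha\;P)]$, execute the box in the hole.
\item For $E[\lambda x\,P]$, let $V=\lambda xw.w(P^*)$. Execute the box in the
hole and choose $V\cdot(\Omega,\lambda z.R[z])$. Executing two $\mathsf{let}$'s
gives $R[P^*[x:=\Omega]]$.
\item For $E[((\lambda x\,P)\;N)]$, execute the box of $\lambda x\,P$ and choose
its first action. This replaces the box by $V$. The box of the application then
gives $V\cdot(N^*,\lambda z.K[z])$, and two $\mathsf{let}$'s give
$K[P^*[x:=N^*]]$.
\item For the other logical rules, execute in the same way the box of the pair or
of the injection, then that of $\pi_i$ or $\case$, then the $\mathsf{let}$'s. We
reach $K[M_i^*]$ or $K[N_i^*[x:=P^*]]$, where $M_i$ is the selected component and
$P$ the injected term.
\item For (m4), execute the box of $\case$, then its $\mathsf{let}$, and choose
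$w_i(\Omega)$. One more step gives $K[N_i^*[x:=\Omega]]$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{mainlm}
There is a constant $C$ with the following property. Let $M$ be a term of the
symmetric $\lambda\mu$-calculus that is typed in a positive system of rank $r$
and uses $u$ types. Then $M$ is strongly normalizing, and
\[ \eta(M)\leq W^{\min(r,u)}\big(T^{Cu}(|M|)\big). \]
\end{theorem}

\begin{proof}
For each type $A$ take an ungraded sort $A$, and a sort $\overline A$ of grade
$0$ whose only parameter is $A$. Atomic types are opaque. The parameters of
$A\to B$ are $(A,\overline B)$. Those of $A\wedge B$ and $A\vee B$ are
$(\overline A,\overline B)$. The order is equality. By induction, $M:A$ gives
$M^*:A$, where $\alpha:\neg A$ becomes a continuation of sort $A$. Since $\Omega$
has every ungraded sort, $\lfloor M\rfloor$ is a program. Its size is $O(|M|)$.

A negative edge between types becomes a path of length $1$, and any other edge a
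path of length $2$. So closed paths have even length. A wild component of sorts
contains an odd path between two types, and thus lies over a wild component of
the system. A chain for $\succ$ likewise gives a chain in the system. The rank of
the sorting is therefore at most $\min(r,u)$. Apply theorem \ref{core}, lemma
\ref{simlm} and theorem \ref{moves}, and use $T\circ W\leq W\circ T$ again.
\end{proof}

\subsection{The $\lmm$-calculus is strongly normalizing}

Here the two sides of a cut can call each other directly, so the only boxes we
need are the $\mathsf{let}$'s.

\begin{theorem}\label{mainlmm}
There is a constant $C$ such that every $\lmm$-term $M$ that is typed in a
positive system and uses $u$ types satisfies $\eta(M)\leq T^{Cu}(|M|)$.
\end{theorem}

\begin{proof}
Let $\omega=\lambda xyz.0$ and $t!=t\cdot(\omega,\omega,\omega)$. Both kinds of
variables $\xi$ become variables of the auxiliary calculus. Put $\xi^*=\xi$ and
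\begin{align*}
\cut te^*&=t^*\cdot(e^*,\omega,\omega)+e^*\cdot(t^*,\omega,\omega)+t^*!+e^*!\\
(\mu\xi\,c)^*&=\lambda\xi yz.\,c^*\\
(\lambda x\,t)^*&=\lambda wy\beta.\,\cut{y}{\mu x\,\cut t\beta}^*\\
(\lambda\alpha\,e)^*&=\lambda wy\beta.\,\cut{\mu\alpha\,\cut ye}{\beta}^*\\
(t.e)^*=(e.t)^*&=\lambda wyz.\ w(\omega,t^*,e^*)+t^*!+e^*!
\end{align*}
This commutes with substitution. Let $\zeta$ send the free variables to $\omega$.
Let $\lfloor M\rfloor$ be $M^*\zeta$ if $M$ is a command, and $(M^*\zeta)!$
otherwise. It is a non-empty sum of size $2^{O(|M|)}$.

Let $M\mapsto N$. If $N$ is one side of the command $M$, then $\lfloor N\rfloor$
is an action of $\lfloor M\rfloor$. In all other cases, every action of
$\lfloor N\rfloor$ is reached from an action of $\lfloor M\rfloor$ by executing
one, two or three $\mathsf{let}$'s. For a logical rule, one starts with the first
or the second action of $\cut te^*$. Two moves of the first kind are never
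consecutive, so $h(M)\leq2\ell(\lfloor M\rfloor)+1$.

For each type $A$ take sorts $L_A$ and $R_A$, for the $l$-terms and the
$r$-terms, with three parameters each. The first parameter of $L_A$ is $R_A$, and
conversely. The last two parameters of $L_{A\to B}$ and of $R_{A-B}$ are
$(L_A,R_B)$. All other parameters are a fixed opaque sort. All sorts have grade
$0$, and the order is equality. Then $\lfloor M\rfloor$ is a program.

A closed path changes between the letters $L$ and $R$ an even number of times.
Its edges that keep the letter correspond to the negative edges of a closed path
of types. Hence its length is even. No component is wild, so theorems \ref{core}
and \ref{moves} apply with $r=0$.
\end{proof}

\section{The results are optimal}

Except in theorem \ref{nec}, this section concerns the $\lambda\mu$-calculus.

\begin{definition}
\begin{enumerate}
\item $M\gg N$ means that $N$ is obtained from $M$ by zero or more steps, each of
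which is a move (m1), a move (m2) or the passage to an immediate sub-term.
\item $P+Q$ is $((\lambda z\,P)\;Q)$ and $P\oplus Q$ is
$\mu\alpha\,((\alpha\;P)+(\alpha\;Q))$, with $z$ and $\alpha$ fresh.
\end{enumerate}
\end{definition}

If $M\gg N$ with $p$ moves (m1), then $\eta(M)\geq\eta(N)+p$. The relation $\gg$
is stable under substitution for $\lambda$-variables. We have
$E[P\oplus Q]\gg E[P]$ and $E[P\oplus Q]\gg E[Q]$.

\subsection{Positivity is necessary}

The argument is Mendler's \cite{Men}. We give it in a form that will be used
again.

\begin{lemma}\label{path}
\begin{enumerate}
\item An odd path from $A$ to $B$ gives terms $\fold:\neg B\to A$ and
$\unf:A\to\neg B$ such that $(\unf\;(\fold\;k)\;y)\gg(k\;y)$.
\item An even path from $A$ to $B$ gives terms $\Put:B\to A$ and
$\Get:A\to\neg\neg B$ such that $(\Get\;(\Put\;y)\;k)\gg(k\;y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
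Going backwards along the path, we attach to each type $D$ a pair $t:D$,
$g:\neg D$ with $(g\;t)\gg(k\;y)$. We start with $(y,k)$. With $w$ and $\gamma$
fresh free variables, the pair for the preceding type is
\[\begin{array}{ll}
(\lambda z\,t,\ \lambda x\,(g\;(x\;w)))&\text{for }D'\to D,\\
(\cut tw,\ \lambda x\,(g\;\pi_1x))&\text{for }D\wedge D',\\
(\iota_1t,\ \lambda x\,(g\;\case(x,z.z,z.w)))&\text{for }D\vee D',\\
(\lambda z\,\mu\beta\,(g\;z),\ \lambda x\,(\gamma\;(x\;t)))&\text{for }D\to D',
\end{array}\]
and symmetrically for $D'\wedge D$ and $D'\vee D$. One member of the pair
contains $y$, the other contains $k$, and they are exchanged exactly at the
negative edges. Let $(t,g)$ be the pair for $A$. Take $\fold=\lambda k\,t$ and
$\unf=\lambda x\lambda y\,(g\;x)$ in the odd case, and $\Put=\lambda y\,t$ and
$\Get=\lambda x\lambda k\,(g\;x)$ in the even case.
\end{proof}

\begin{theorem}\label{nec}
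In either calculus, a system that is not positive types a term that is not
strongly normalizing.
\end{theorem}

\begin{proof}
Take an odd closed path and $\delta=\lambda x\,(\unf\;x\;x)$. The term
$M=(\delta\;(\fold\;\delta))$ satisfies $M\gg M$ with at least one move (m1).

In the $\lmm$-calculus we attach pairs $(t,e)$ to the types of the path, starting
with $(y,\beta)$. The pair for the preceding type is $(\lambda z\,t,\,w.e)$ for
$D'\to D$ and $(\lambda z\,\mu\alpha\,\cut ze,\,t.\gamma)$ for $D\to D'$, and
dually for $-$. We obtain $t[\beta]$ and $e[y]$ such that $\cut y\beta$ is a
sub-term of a reduct of $\cut{t[\beta]}{e[y]}$. Let $e_0=\mu y\,\cut{y}{e[y]}$.
Then $\cut{t[e_0]}{e_0}$ is a sub-term of one of its proper reducts.
\end{proof}

\subsection{A simply typed term computes $T$}

We first play a game, and then program it. The proof of the next lemma is an
instance of Gentzen's jump construction \cite{Gen}; compare \cite{Cla}.

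\begin{definition}
An \emph{agent} is, inductively, a pair $(n,S)$ where $n\geq0$ and $S$ is a
finite set of agents. A step of the game goes from the pair of agents
$((n+1,S),b)$ to $(s,(n,S\cup\{b\}))$, for any $s\in S\cup\{b\}$. We denote by
$L(a,b)$ the supremum of the lengths of the plays from $(a,b)$.
\end{definition}

\begin{lemma}\label{game}
If $a=(m+2,\emptyset)$, then $L(a,a)\geq T(m)$.
\end{lemma}

\begin{proof}
Let $v(p_0)=p_0$ and $v(p_0,\dots,p_k)=v(p_0,\dots,p_{k-2},p_{k-1}+2^{p_k})$. Let
$P_k(p)$ be the set of agents $a$ such that $L(a,b)\geq v(p_0,\dots,p_{k-1},p)$
for all $p_0,\dots,p_{k-1}$ and all $b\in\bigcap_{i<k}P_i(p_i)$. We prove three
facts about $a=(n,S)$. In each of them $b$ is as in this definition, and
$a'=(n-1,S\cup\{b\})$.

(1) \emph{If $n>k$ and $S$ contains some $s\in P_k(p)$, then $a\in P_k(p)$.} By
induction on $k$, $a'\in P_i(p_i)$ for all $i<k$. Go to $(s,a')$.

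(2) \emph{If $n>k+1$, $S$ meets $P_k(p)$ and $S$ contains some
$s\in P_{k+1}(p')$, then $a\in P_k(p+2^{p'})$.} By (1), $a'$ is in $P_k(p)$ and
in $P_i(p_i)$ for all $i<k$. Go to $(s,a')$.

(3) \emph{If $n>k$, then $a\in P_k(0)$.} This is trivial for $k=0$. Otherwise go
to $(b,a')$. For $k=1$ we get $L(a,b)\geq1+p_0=v(p_0,0)$. For $k\geq2$, (1) gives
$a'\in P_i(p_i)$ for $i<k-2$, and (2) gives $a'\in P_{k-2}(p_{k-2}+2^{p_{k-1}})$.
Since $b\in P_{k-1}(p_{k-1})$,
\[ L(b,a')\geq v(p_0,\dots,p_{k-3},\,p_{k-2}+2^{p_{k-1}},\,p_{k-1})
=v(p_0,\dots,p_{k-1},0). \]

By (3), $(m+2,\emptyset)\in P_k(0)$ for all $k\leq m+1$. Finally, $v$ takes the
value $T(m)$ on $m+2$ zeros.
\end{proof}

\begin{definition}
Let $\It(D)=(D\to D)\to D\to\neg\neg D$. A term $I$ is an \emph{$m$-iterator} if
$(I\;f\;d\;q)\gg(q\;(f^m\,d))$ for fresh variables $f,d,q$. For example,
$\underline m=\lambda f\lambda d\lambda q\,(q\;(f^m\,d))$ is an $m$-iterator, and
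it has every type $\It(D)$.
\end{definition}

\begin{lemma}\label{tow}
There is a closed term $\Tow$, without pairs or sums, such that $(\Tow\;I)$ is a
$T(m)$-iterator whenever $I$ is an $m$-iterator. For every $D$, it has the simple
type $\It(\neg Z\to Z)\to\It(D)$, where $Z=D\to\neg\neg D$.
\end{lemma}

\begin{proof}
With $f:D\to D$, $d:D$ and $q:\neg D$, define
\begin{align*}
\lceil U\rceil&=\lambda e\lambda k\,(k\;U)\ :\ Z\qquad\text{for }U:D,\\
x*y&=(y\;d\;\lambda e\,((q\;e)+(x\;e\;q))),\qquad
H=\lambda x\lambda y\,((x*y)+(y*x)),\\
\Phi&=\lambda A\lambda\sigma\,\mu\alpha\,\big(\alpha\;\lambda e\lambda k\,
(\sigma'\;((A\;\sigma')\oplus\lceil(f\;e)\rceil))\big)
\quad\text{where }\sigma'=\lambda z\,((\sigma\;z)+(\alpha\;z)),\\
A_0&=\lambda\sigma\,\lceil d\rceil,\qquad
x_0=(A\;\lambda z\,(q\;d))\oplus\lceil d\rceil,\\
\Tow&=\lambda I\lambda f\lambda d\lambda q\,
(I\;\Phi\;(\Phi^2A_0)\;\lambda A\,(H\;x_0\;x_0)).
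\end{align*}
Here $x,y,z:Z$, $\sigma:\neg Z$ and $A:\neg Z\to Z$. Write $\{x,y\}$ for either
of the terms $(H\;x\;y)$ and $(H\;y\;x)$. If $y$ has the form
$P\oplus\lceil U\rceil$, then, for every $x$,
\begin{equation}\label{pass2}
\{x,y\}\gg x*y\gg(q\;U)+(x\;U\;q).
\end{equation}
Say that $(\Phi^nA_0\;\sigma)\oplus\lceil U\rceil$ \emph{represents} the agent
$(n,S)$, with \emph{datum} $U$, if each $s\in S$ has a representative $x_s$ such
that $(\sigma\;z)\gg\{x_s,z\}$ for $z$ fresh.

Let $x$ represent $(n+1,S)$ by means of $\sigma$, and let $y$ represent $b$ with
datum $U$. Write $\{x,y\}=E[x]$. Choose the left side of $x$, reduce $\Phi$ and
apply (m2). We get $E[x]\gg E[Q]=\{Q,y\}$, where
\[ Q=\lambda e\lambda k\,(\sigma''\;((\Phi^nA_0\;\sigma'')\oplus\lceil(f\;e)\rceil)),
\qquad\sigma''=\lambda z\,((\sigma\;z)+(\alpha\;E[z])). \]
By (\ref{pass2}), $\{Q,y\}\gg(Q\;U\;q)\gg(\sigma''\;x')$, where
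$x'=(\Phi^nA_0\;\sigma'')\oplus\lceil(f\;U)\rceil$. Now
$(\sigma''\;z)\gg(\sigma\;z)$ and $(\sigma''\;z)\gg\{y,z\}$. So $x'$ represents
$(n,S\cup\{b\})$, and $\{x,y\}\gg\{x_s,x'\}$ for each $s\in S\cup\{b\}$.

Every step of the game is thus simulated, and applies $f$ once to the datum of
the second agent. If $I$ is an $m$-iterator, then $(\Tow\;I\;f\;d\;q)\gg\{x,x\}$,
where $x$ represents $(m+2,\emptyset)$ with datum $d$. Simulate $T(m)$ steps, by
lemma \ref{game}, and finish with (\ref{pass2}).
\end{proof}

Consequently $\Tow^m\,\underline1$ is a $W(m)$-iterator. For an atom $o$ it has
the simple type $\It(o)$. All the types in this typing have depth less than
$\kappa(m+1)$, for an absolute constant $\kappa$.

\subsection{A wild component computes $W$}

The terms $\Tow^m\,\underline1$ need more and more types. We now code them all
with two types $Y_0,Y_1$ that are joined by an odd path in each direction. The
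ends of a negative edge in a wild component are such types. We pass between $Y_0$
and $Y_1$ by $\eta$-expansions of finite depth. A coerced term sits in an
argument position, so it keeps its ability to take control.

For $\ep\in\{0,1\}$ let $\ep'=1-\ep$. Lemma \ref{path} gives
$\fold_\ep:\neg Y_{\ep'}\to Y_\ep$ and $\unf_\ep$. Define
\begin{align*}
\lam_\ep&=\lambda g\,(\fold_\ep\;\lambda y\,(\unf_{\ep'}\;y\;(g\;y)))
&&:\ (Y_{\ep'}\to Y_\ep)\to Y_\ep,\\
\app_\ep&=\lambda x\lambda y\,\mu\beta\,
(\unf_\ep\;x\;(y\oplus(\fold_{\ep'}\;\lambda z\,(\beta\;z))))
&&:\ Y_\ep\to Y_{\ep'}\to Y_\ep.
\end{align*}
For $J=(\fold_{\ep'}\;\lambda z\,(\beta\;E[z]))$ we have
\begin{equation}\label{beta}
E[(\app_\ep\;(\lam_\ep\;G)\;Q)]\gg(\unf_{\ep'}\;(Q\oplus J)\;(G\;(Q\oplus J)))
\gg E[(G\;(Q\oplus J))].
\end{equation}
Let $z_\ep:Y_\ep$ be a variable. If we are given a type $D$ with even paths from
both $Y_0$ and $Y_1$, take $\Put_\ep$ and $\Get_\ep$ from lemma \ref{path}, and
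let
$\Delta_\ep[g]=\mu\beta\,(\Get_{\ep'}\;g\;\lambda e\,(\beta\;(\Put_\ep\;e)))$.
Otherwise let $\Delta_\ep[g]=z_\ep$. Define $\Psi_\ep:Y_\ep\to Y_\ep$ and the
coercions $c^\ep_j:Y_{\ep'}\to Y_\ep$ by
\begin{align*}
\Psi_\ep&=\lambda a\,\Big(\lam_\ep\;\lambda g\,\big((\lam_\ep\;\lambda x\,
(\app_\ep\;a\;(\app_{\ep'}\;g\;(\app_\ep\;a\;x))))\oplus\Delta_\ep[g]\big)\Big),\\
c^\ep_j&=(\app_\ep\;(\Psi_\ep^j\,z_\ep)).
\end{align*}
By (\ref{beta}), for all $E$ and $P$ there is a $J$ such that
\begin{equation}\label{coer}
\begin{array}{l}
E[(c^\ep_{j+1}\;P)]\gg E[(\lam_\ep\;\lambda x\,(c^\ep_j\;(\app_{\ep'}\;(P\oplus J)\;(c^\ep_j\;x))))],\\[3pt]
E[(c^\ep_{j+1}\;P)]\gg E[\Delta_\ep[P\oplus J]].
\end{array}
\end{equation}

\begin{definition}\label{code}
Consider simply typed terms without pairs or sums, in which each variable has
been given a \emph{side}, $0$ or $1$. Their variables are distinct from the free
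variables of the terms above and from a fixed $\gamma$. Their \emph{$\ep$-codes}
are the un-typed terms defined as follows.
\begin{enumerate}
\item A variable $x$ of side $\ep$ is an $\ep$-code of $x$.
\item If $P$ is an $\ep$-code of $M$ and $x$ has side $\ep'$, then
$(\lam_\ep\;\lambda x\,P)$ is an $\ep$-code of $\lambda x\,M$.
\item If $P$ is an $\ep$-code of $M$ and $Q$ is an $\ep'$-code of $N$, then
$(\app_\ep\;P\;Q)$ is an $\ep$-code of $(M\;N)$.
\item Let $\alpha$ have side $\ep$. If $P$ is a code of $M$, then
$\mu\alpha\,(\gamma\;P)$ is an $\ep$-code of $\mu\alpha\,M$. If $P$ is an
$\ep$-code of $M$ and $\beta$ is fresh, then $\mu\beta\,(\alpha\;P)$ is both a
$0$-code and a $1$-code of $(\alpha\;M)$.
\item If $P$ is an $\ep$-code of $M$, so is $P\oplus J$, for any term $J$.
\item If $P$ is an $\ep'$-code of $M$ and $j$ exceeds the depth of the type of
$M$, then $(c^\ep_j\;P)$ is an $\ep$-code of $M$.
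\end{enumerate}
\end{definition}

\begin{lemma}\label{simcode}
If $P$ is a code of $M$ and $M\gg N$, then $P\gg Q$ for some code $Q$ of $N$,
with at least as many moves (m1).
\end{lemma}

\begin{proof}
It is enough to treat one step. A sub-term of $M$ has a code that is a sub-term
of $P$. So let the step be a move at $R$, where $M=E[R]$. Discard the terms $J$
of clause 5 on the way to $R$. We get $P\gg E'[P']$, where $P'$ is a code of $R$
by clause 3 or 4. The context $E'$ is made of contexts $(\app_\ep\;\Box\;Q)$,
$(\app_\ep\;Q\;\Box)$ and $(c^\ep_j\;\Box)$. If $U$ has the type of $R$, then
$E'$ turns any code of $U$ with the side of $P'$ into a code of $E[U]$.

If $R=\mu\alpha\,M_0$, then $P'=\mu\alpha\,(\gamma\;P_0)$ and
$E'[P']\gg P_0[\alpha:=E']$. This is a code of $M_0[\alpha:=E]$ when $\alpha$ is
given the side of $P$.

Let $R=((\lambda x\,M_0)\;N_0)$ and $P'=(\app_\ep\;P_1\;Q)$. We show that, for
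every context $E'$, we have $E'[P']\gg E'[P'']$ for some $\ep$-code $P''$ of
$M_0[x:=N_0]$. We use induction on the construction of $P_1$. For clause 2, use
(\ref{beta}) and a $\beta$-step. For clause 5, discard $J$. For clause 6, let
$P_1=(c^\ep_{j+1}\;P_2)$. Then (\ref{coer}) and (\ref{beta}) give
\begin{equation}\label{strip}
E'[(\app_\ep\;P_1\;Q)]\gg
E'[(c^\ep_j\;(\app_{\ep'}\;P_2\;(c^\ep_j\;(Q\oplus J))))].
\end{equation}
Since $j$ exceeds the depths of the types of $N_0$ and $R$, the induction
hypothesis for $P_2$ concludes.
\end{proof}

\begin{lemma}\label{wow}
Let $I_0:\It(Y_0)$ and $I_1:\It(Y_1)$ be variables.
\begin{enumerate}
\item There is a typed term $N$ such that, for every $m$, replacing $I_0,I_1$ by
$m$-iterators in $N$ gives a term with $\eta\geq W(m)$.
\item If there are even paths from $Y_0$ and from $Y_1$ to $D$, there is a term
$N_D:\It(D)$ that the same replacement turns into a $W(m)$-iterator.
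\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_\ep:Y_\ep$ be variables, $c^\ep=(\app_\ep\;a_\ep)$ and $\gamma:\neg Y_0$.
Define
\begin{gather*}
x^\circ=(c^0\;x),\qquad(\lambda x\,M)^\circ=(\lam_0\;\lambda x\,M^\circ),\qquad
(M\;M')^\circ=(\app_0\;M^\circ\;(c^1\;M'^\circ)),\\
(\mu\alpha\,M)^\circ=\mu\alpha\,(\gamma\;M^\circ),\qquad
(\alpha\;M)^\circ=\mu\beta\,(\alpha\;M^\circ).
\end{gather*}
Then $M^\circ:Y_0$ if the $\lambda$-variables of $M$ get the type $Y_1$ and its
$\mu$-variables the type $\neg Y_0$. Let
$\Theta=\lambda p\,(\app_0\;\Tow^\circ\;(c^1\;p))$ and
$\Lambda_\ep=\lambda a\,(\Psi_\ep^\kappa\,a)$. For terms $P_1,P_2,P_3:Y_1$, let
\begin{align*}
N[P_1,P_2,P_3]={}&\big(I_0\;\Lambda_0\;(\Psi_0^\kappa z_0)\;\lambda a_0\,
\big(I_1\;\Lambda_1\;(\Psi_1^\kappa z_1)\;\lambda a_1\\
&\quad\big(I_0\;\Theta\;\underline1^\circ\;\lambda p\,
(\gamma\;(\app_0\;(\app_0\;(\app_0\;p\;P_1)\;P_2)\;P_3))\big)\big)\big).
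\end{align*}
Replace $I_0,I_1$ by $m$-iterators. The first two iterations, followed by moves
(m1), replace $c^\ep$ by $c^\ep_{\kappa(m+1)}$. The third one replaces $p$ by
$(\Tow^m\,\underline1)^\circ$, which is now a $0$-code of $\Tow^m\,\underline1$.

(1) Take $P_1=(\lam_1\;\lambda x\,(c^1\;x))$, which becomes a $1$-code of
$\lambda x\,x:o\to o$, and take variables $d,q$ of side $1$ for $P_2,P_3$. We
reach a code of $(\Tow^m\,\underline1\;(\lambda x\,x)\;d\;q)$. This term leads by
$\gg$ to $(q\;((\lambda x\,x)^{W(m)}\,d))$, from which there are $W(m)$
successive moves (m1). Apply lemma \ref{simcode}.

(2) Take $N_D=\lambda f\lambda d\lambda q\,N[P_1,P_2,P_3]$ with
\begin{gather*}
P_1=(\lam_1\;\lambda x\,\mu\beta\,(\Get_0\;x\;\lambda e\,(\beta\;(\Put_1\;(f\;e))))),\\
P_2=(\Put_1\;d),\qquad P_3=(\lam_1\;\lambda x\,\mu\beta\,(\Get_0\;x\;q)).
\end{gather*}
By lemma \ref{simcode}, $(N_D\;f\;d\;q)$ leads to a code of
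$(x_3\;(x_1^{W(m)}\,x_2))$ in which each variable $x_i$, of side $1$, has been
replaced by $P_i$. All codes below are understood after this replacement.

Say that $Q$ \emph{$\ep$-denotes} $U$ if $E[Q]\gg E[(\Put_\ep\;U)]$ for every
$E$. Then $Q\oplus J$ also $\ep$-denotes $U$, and $(c^{\ep'}_{j+1}\;Q)$
$\ep'$-denotes $U$ by the second line of (\ref{coer}). Now let $Q$ $\ep'$-denote
$U$. If $P$ is an $\ep$-code of $x_1$, then $(\app_\ep\;P\;Q)$ $\ep$-denotes
$(f\;U)$. If $P$ is an $\ep$-code of $x_3$, then
$E[(\app_\ep\;P\;Q)]\gg(q\;U)$ for every $E$. Both facts follow by induction on
$P$, from (\ref{beta}) for clause 1 and from (\ref{strip}), where $j\geq1$, for
clause 6. Hence every $\ep$-code of $(x_1^i\,x_2)$ $\ep$-denotes $(f^i\,d)$, and
we reach $(q\;(f^{W(m)}\,d))$.
\end{proof}

\begin{theorem}\label{lower}
Consider any positive system, of rank $r$, and let $c\geq0$. There are a finite
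set of types and typed $\lambda\mu$-terms $M_n$ of size $O(n)$, using only these
types, such that $\eta(M_n)\geq W^r(T^c(n))$.
\end{theorem}

\begin{proof}
The term $\Tow^c\,\underline n$ is a $T^c(n)$-iterator. It has every type
$\It(D)$, with a set of types that does not depend on $n$. If $r=0$, apply it to
$\lambda x\,x$ and to two variables.

Otherwise let $Z_1\succ\dots\succ Z_r$ be wild, and let $Y^i_0,Y^i_1$ be the ends
of a negative edge of $Z_i$. Since $Z_i\succ Z_{i+1}$, there are even paths from
each of $Y^i_0,Y^i_1$ to each of $Y^{i+1}_0,Y^{i+1}_1$. So lemma \ref{wow}(2)
turns two $m$-iterators for $Y^i_0,Y^i_1$ into two $W(m)$-iterators for
$Y^{i+1}_0,Y^{i+1}_1$. Start from $\Tow^c\,\underline n$, do this $r-1$ times,
and finish with lemma \ref{wow}(1). Each pair of iterators is passed to the next
stage by two $\beta$-redexes, so the sizes of the stages are added.
\end{proof}

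\begin{corollary}\label{uniform}
The longest reduction of a $\lambda\mu$-term of size at most $n$ that is typable
in some positive system has length $W^{\Theta(n)}(1)$.
\end{corollary}

\begin{proof}
The upper bound follows from theorem \ref{mainlm}, since $u\leq3n$, $T\leq W$ and
$n\leq W^n(1)$. For the lower bound, take
$X_i\approx(X_{i+1}\to X_{i+1})\to\neg\neg X_i$ for $i\leq r$, with $X_{r+1}$ an
atom. This system is positive and has rank $r$. The paths used in theorem
\ref{lower} can be chosen of bounded length. For $c=0$ we thus get a term $M_1$
of size $O(r)$ with $\eta(M_1)\geq W^r(1)$.
\end{proof}

\section{Remarks and future work}

\subsection{How much arithmetic is used?}

All the transformations of sections 3 to 5 are primitive recursive. Once the
bounds are made explicit, all the inductions are on $\Pi^0_1$ statements. The
normalization theorems are therefore provable in the fragment $I\Sigma_1$ of
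Peano arithmetic, uniformly in the system of equations. By corollary
\ref{uniform}, the existence of a bound for every positively typed
$\lambda\mu$-term cannot be proved in a theory whose provably total recursive
functions are each bounded by some $W^k$.

\subsection{Why the two calculi differ}

In the symmetric $\lambda\mu$-calculus, a $\mu$ of one type can cross an
application and become a $\mu$ of another type. This is why its translation needs
nested boxes, and that of the $\lmm$-calculus does not. The difference cannot be
removed by an encoding. By theorem \ref{mainlmm}, a positively typed $\lmm$-term
of size $n$ has $\eta\leq W(O(n))$. Consider a translation of the symmetric
$\lambda\mu$-calculus into the $\lmm$-calculus that preserves typability in some
positive system and simulates each step by at least one step. By theorem
\ref{lower} with $r=2$, it must send some terms of size $O(n)$ to terms of size
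$\Omega(W(n))$.

\subsection{Future work}

The number of $W$'s is now known for every system. The number of $T$'s depends on
the types used by the term, and we have not tried to make the estimate $Cu$
sharp. Its exact value for a given finite set of recursive types remains to be
found.

\end{document}
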